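# Random Access from Instant Feedback: A Near-Optimal Simulation of RAMs by Cyclic Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boolean circuits with combinational feedback can simulate a random access machine with polylogarithmic overhead, but the correct power of the logarithm has been unknown. For $T$ steps on words of $\Theta(\log T)$ bits, the best deterministic constructions use $O(T\log^4T)$ gates, and randomised ones use about $T\log^3T$. We give a deterministic construction with $O(T\log^2T\log\log T)$ gates for machines that use $O(T)$ cells, and $O(T\log^2T(\log\log T)^3)$ gates for machines with arbitrary addresses. Its core is a memory circuit that gathers requests into pages and steers each page before most of its contents are defined. A memory circuit that moves its data without encoding it needs $\Omega(T\log^2T)$ gates, so for such circuits the exponent is exactly two. For wider words our bounds match up to a constant factor.

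## 1. Introduction

In 1973 Cook and Reckhow showed that a Turing machine can imitate a random access machine (RAM) at roughly quadratic cost [CR73]. Together with [PF79], this turns $T$ steps of a RAM into a Boolean circuit of roughly $T^2$ gates. To our knowledge the exponent has never been lowered: a circuit cannot tell in advance which cell a step will read, so it scans all of them.

The situation changes if the circuit may contain cycles. We mean *combinational* cycles: there are no registers and no clock, and each wire takes a single value. The order in which the wires acquire their values, however, may depend on the input.

Ghica, Kaye and Sprunger [GKS26] give a compositional account of such circuits. Signals are ordered by information, gates are monotone, and feedback without delay denotes a least fixed point. Components can therefore be wired together arbitrarily, and understood through their behaviour on partially defined inputs. That paper uses the idea to eliminate feedback by unrolling it. We work in the same gate-level semantics but go in the other direction, to replace the state of a machine by feedback as cheaply as possible.

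Heath, Kolesnikov and Ostrovsky [HKO23] discovered that feedback brings the cost of a RAM down to $O(T\log^4T)$ gates, or $O(T\log^3T\log\log T)$ with randomisation. They used tri-state gates; Heath [Hea23] obtained the first bound with ordinary Boolean gates, even for parallel machines. Two of the four logarithms are to be expected, since a word has $\log T$ bits and each bit must cross $\log T$ switches. The third is spent keeping requests in order at every level of a network, and the fourth on finding where a cell was last written. The problem we address is whether these last two are necessary.

Our first contribution is a memory circuit for wide words. With $k$-bit addresses and $w$-bit words it uses $O(k(w+k^4))$ gates per access (Theorem 3.7). It combines a classical nonblocking network with an inefficient simulated processor that sets the switches.

The second and main contribution handles narrow words, at $O(wk\log k)$ gates per access for every $w\ge k$ (Theorem 4.7). Requests are collected into *pages*, and the processor is consulted once per page. A request cannot wait for its page to fill, because the next request depends on its answer. With feedback it does not have to: the page is connected as soon as its first request arrives, while its other wires are still undefined. This replaces both surplus logarithms by a single factor of $\log\log T$ (Corollary 6.1).

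Finally, a classical argument shows that $\Omega(wk)$ gates per access are necessary for circuits that only copy their data (Theorem 5.2). We do not close the remaining factor of $\log k$ for narrow words, and we prove no lower bound for circuits that encode their data.

## 2. Cyclic circuits

### 2.1. Semantics

**Definition 2.1 (Circuit).** A *circuit* is a finite directed graph whose vertices are inputs, the constants $0$ and $1$, NOT gates with one predecessor, and AND and OR gates with two. Cycles are allowed. Its *size* is the number of gates. We identify a vertex with the wire it drives.

**Definition 2.2 (Valuation).** Wires take values in $\{\bot,0,1\}$, where $\bot$ lies below the two *defined* values. We put $0\wedge\bot=\bot\wedge0=0$ and $1\vee\bot=\bot\vee1=1$; any other gate with an argument $\bot$ returns $\bot$. A *valuation* assigns a value to every wire, including the inputs, so that the equation of every gate holds.

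This is the gate-level interpretation of [GKS26], without the value $\top$, which cannot arise from these gates. The gates are monotone, so by Kleene's theorem there is a least valuation for each choice of inputs. A circuit *computes* $f$ if, for every Boolean input $x$, the least valuation defines every wire and gives the outputs the value $f(x)$.

A valuation of a circuit restricts to a valuation of each of its parts, however they are wired together. We therefore specify components by statements that hold **in every valuation**. All statements about wires below are meant in this sense.

**Example 2.3 (Multiplexer).** If $c=1$, then $(c\wedge x)\vee(\neg c\wedge y)$ equals $x$, even when $x$ or $y$ is $\bot$. Thus a switch whose setting is defined behaves like a piece of wire, whether or not its data have arrived.

### 2.2. Links and memories

**Definition 2.4 (Link).** A *link* of width $W$ is a bundle of at most $W$ *forward* wires and at most $W$ *backward* wires. A component may have *entry* links and *exit* links. Forward wires of entries and backward wires of exits are inputs of the component; the other wires of these links are outputs. An entry is *connected* to an exit if their corresponding wires have equal values, possibly $\bot$.

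**Definition 2.5 (Totality).** A component is *total* if:

1. whenever all inputs other than backward wires are defined, so are all outputs other than backward wires; and
2. whenever all inputs are defined, so is every wire.

Unused inputs of a component are always tied to $0$.

**Definition 2.6 (Memory).** A $(T,k,w)$-*memory* is a total circuit with $T$ *accesses*. Access $t$ has a $k$-bit input $a_t$, a $w$-bit input $x_t$ and a $w$-bit output $y_t$. Whenever $a_1,\dots,a_t$ are defined, we require $y_t=x_s$ for the largest $s<t$ with $a_s=a_t$, and $y_t=0$ if there is no such $s$.

Each access reads the old contents of a cell and writes new contents. The equality $y_t=x_s$ must hold even when $x_s$ is undefined. Nothing is assumed about later addresses, so they may be computed from $y_t$.

**Lemma 2.7.** *Let $S=2^k$. A $(4S,k,w)$-memory of size $s$ yields a $(T,k,w)$-memory of size $O(sT/S)$ for every $T\ge S$.*

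*Proof.* Cut the accesses into runs of $2S$, padding the last run, and give each run its own copy of the memory. The first $S$ and the last $S$ accesses of each copy have the fixed addresses $0,\dots,S-1$. The first $S$ write the words read by the last $S$ accesses of the previous copy; in the first copy they write $0$. By induction on the copies, a copy starts with the correct contents once all earlier addresses are defined. The same induction gives totality. ∎

## 3. Switching

We first need a simulation with some polylogarithmic overhead. Sections 3.1 and 3.2 follow [HKO23, Hea23]. We include proofs because we need the behaviour on partially defined inputs.

### 3.1. Compactors and routers

In this subsection $n$ is a power of two, and links are numbered from $0$.

**Lemma 3.1 (Compactor).** *There is a total component of size $O(nW\log n)$ with $n$ entries and $n$ exits of width $W$, in which one forward wire of each entry is its* mark, *with the following property. If the marks of entries $0,\dots,t$ are defined, then the marked entries among them are connected in order to exits $0,1,\dots$, and the unmarked ones to exits $n-1,n-2,\dots$.*

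*Proof.* For $n=1$ use plain wires. Otherwise take two compactors of half the size, numbered $e=0,1$, and let exit $j$ of compactor $e$ be exit $2j+e$ of the whole. Entries $2i$ and $2i+1$ feed a switch that leads to entry $i$ of each half.

Let $r$ be the number of marked entries before entry $2i$. The next free exits at the two ends are $r$ and $n-1-2i+r$, which have opposite parities. So entries $2i$ and $2i+1$ are bound for exits of opposite parities, whether or not their marks agree. The switch sends entry $2i$ to the half given by the parity of its exit, and entry $2i+1$ to the other half. This setting depends only on the marks up to $2i$, and a running parity computes it with $O(1)$ gates per switch.

Half $e$ now receives, on an initial segment of its entries, exactly those of the entries $0,\dots,t$ that are bound for exits of parity $e$. The marked ones are bound for its exits $0,1,\dots$ and the others for $n/2-1,n/2-2,\dots$, so induction applies. The circuit is acyclic and no forward wire depends on a backward wire, so it is total. ∎

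**Lemma 3.2 (Router).** *There is a total component of size $O(n(W+\log n)\log^2n)$ with $n$ entries and $n$ exits of width $W$, in which entry $j$ has an additional input $d_j<n$, with the following property. If $d_0,\dots,d_t$ are defined and distinct, then entry $j$ is connected to exit $d_j$ for every $j\le t$.*

*Proof.* Pass the entries and their destinations through a compactor, marking those with $d_j<n/2$. Feed its first $n/2$ exits to one router of half the size, and its remaining exits, in reverse order, to another. At most $n/2$ distinct destinations lie in either half. Hence each smaller router receives its share of the entries $0,\dots,t$ on an initial segment, and induction applies. Totality holds as before. ∎

### 3.2. A simple memory

**Lemma 3.3.** *For $T\ge2$ and $k\ge1$ there is a $(T,k,w)$-memory of size $O(Tk(w+\log T)\log^2T)$.*

*Proof.* With no address bits, the wiring $y_1=0$, $y_t=x_{t-1}$ is a memory. For $k\ge1$, recursively take a memory with $(k-1)$-bit addresses whose words are pairs of numbers in $\{0,\dots,T\}$. Access $t$ presents $a_t$ without its last bit to this memory. It uses the last bit to select one member $p_t$ of the pair it reads, and writes the pair back with that member replaced by $t$.

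If $a_1,\dots,a_t$ are defined, induction on $t$ shows that $p_t$ is the latest earlier access to $a_t$, or $0$ if there is none. In particular the nonzero $p_t$ are distinct.

Take a router with more than $2T$ links. The backward wires of exit $s$ carry $x_s$ for $1\le s\le T$, and $0$ otherwise. Its $t$-th entry has destination $p_t$, or $T+t$ if $p_t=0$, and its backward wires are $y_t$. This gives the required value.

If all inputs are defined, then so are all inputs of the smaller memory and of the router, so the circuit is total. There are $k$ routers altogether, each of width $O(w+\log T)$. ∎

### 3.3. Controllers

By a *word RAM* we mean a fixed program with constantly many registers and the usual instructions, including multiplication and division. One step on $w$-bit words has an acyclic circuit of size $O(w^2)$.

**Definition 3.4 (Controller).** An $N$-*controller* is a word RAM with $O(\log N)$-bit words that runs for at most $N$ steps. It reads a list of at most $N$ input words in order, and writes to at most $N$ numbered outputs, each at most once.

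Fixed tables may be supplied to a controller as constants at the head of its list.

**Lemma 3.5.** *An $N$-controller has a total circuit of size $O(N\log^4N)$ with the following property. If the first $i$ input words are defined, then each output written before the controller asks for word $i+1$ carries the value written.*

*Proof.* Chain $N$ copies of the step circuit, idling after the program halts. Attach them to a memory from Lemma 3.3 and to two routers with more than $2N$ links each.

The first router has the input words on the backward wires of its exits $1,\dots,N$. The second has the outputs on the forward wires of its exits $1,\dots,N$. A step that reads word $j$, or writes output $j$, uses destination $j$ in the corresponding router. Otherwise step $t$ uses the dummy destination $N+t$, whose backward wires are $0$. A step that does not use the memory reads cell $0$ and writes it back.

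Each step computes its address and destinations from its registers alone. By induction, every step before the request for word $i+1$ therefore receives defined and correct replies. If the whole list is defined, this holds for all $N$ steps, and totality follows from that of the parts. ∎

Lemma 3.2 constrains only an initial segment of the destinations. The property in Lemma 3.5 is thus unaffected by anything the program might do on later input words.

### 3.4. Exchanges

A router has $\log^2n$ layers. Given a controller, $O(\log n)$ layers are enough. The next lemma is a version, for connections that are never released, of the nonblocking network of Arora, Leighton and Maggs [ALM96].

We use a standard fact about expanders [HLW06]. There is a constant $d$ such that, for every $M$, some $d$-regular bipartite multigraph on $M+M$ vertices has an edge between any set of density at least $1/8$ on one side and any set of density at least $1/2$ on the other. By the expander mixing lemma, any normalised second singular value below $1/4$ suffices. The same property is available with bounded degree when one side is twice as large as the other: join each half of the larger side to the smaller side by such a graph.

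**Lemma 3.6 (Exchange).** *Let $n=2^m\ge2$. There is a total component of size $O(nW\log n)$ with $n$ entries and $n$ exits of width $W$, and $O(n\log n)$ further inputs of constant length, called* settings. *There is also a program, with total running time $O(n\log n)$, that writes each setting at most once and behaves as follows.*

1. *It receives pairs (entry, exit) one at a time, with no entry or exit repeated. After each pair it writes settings that connect the entry to the exit.*
2. *When told to finish, it writes all remaining settings. The forward wires of each exit not named in a pair are then $0$.*

*Proof.* Build a graph with levels $-m,\dots,m$. Each of the levels $j$ and $-j$ is divided into *blocks* of $4\cdot2^{m-j}$ vertices, one for each $j$-bit string. For $j\ge1$, the successor of block $p$ on level $-j$ is the block on level $-j+1$ named by $p$ without its last bit. For $0\le j<m$, the successors of block $p$ on level $j$ are the blocks $p0$ and $p1$ on level $j+1$.

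Join each block to each successor by a graph as above, with the density $1/2$ on the successor's side. Join entry $i$ to all of block $i$ on level $-m$, and all of block $i$ on level $m$ to exit $i$.

The path for a pair will follow the unique sequence of blocks from its entry to its exit. A block on level $\pm j$ is then used by at most $2^{m-j}$ paths, which occupy at most a quarter of it. Call a vertex of a block *dead* if it lies on a chosen path, or if all its neighbours in some successor block are dead.

We claim that at most half of each block is dead. This is clear on level $m$. If it holds for a successor $Y$ of a block $X$, then fewer than $|X|/8$ vertices of $X$ lack a live neighbour in $Y$. As $X$ has at most two successors, its dead fraction is at most $1/4+2/8$, which proves the claim.

To serve a pair, pick a live vertex in the first block and repeatedly move to a live neighbour in the next. The resulting path avoids all earlier paths. Each vertex dies at most once, and each death requires us to re-examine only its constantly many predecessors. The total time is therefore $O(n\log n)$.

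Every vertex, including entries and exits, has a setting that names the edges by which its path arrives and leaves, or declares it idle. Multiplexers select its forward wires from the named predecessor and its backward wires from the named successor, and return $0$ if it is idle. The forward wires of entries and the backward wires of exits are supplied from outside. The program writes the settings along each path, and finishes by declaring all other vertices idle. The circuit is acyclic and no forward wire depends on a backward wire, so it is total. ∎

**Theorem 3.7.** *For $k\ge1$ and $T\ge2^k$ there is a $(T,k,w)$-memory of size $O(Tk(w+k^4))$.*

*Proof.* By Lemma 2.7 we may take $T=4\cdot2^k$. Use an exchange of width $w$ whose entries carry $x_1,\dots,x_T$ and $T$ zero words, and whose exits include $y_1,\dots,y_T$.

A controller reads the addresses and keeps a table of the latest access to each. On reading $a_t$ it connects $y_t$ to the appropriate $x_s$, or to the $t$-th zero word. No entry is used twice. After $a_T$ it finishes. The controller takes $O(Tk)$ steps, so it has $O(Tk^5)$ gates, and the exchange has $O(Twk)$. Correctness and totality follow from Lemmas 3.5 and 3.6. ∎

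## 4. Paging

For narrow words the controller dominates the size in Theorem 3.7, because it attends to every access. We now arrange for controllers to attend only to groups of accesses.

### 4.1. Slots and pages

**Notation 4.1.** Fix a sufficiently large $k$ and a power of two $P$ with $k^5\le P<2k^5$. Logarithms have base two. For $1\le h\le k$ put
$$I_h=2^hP^{1+\lfloor\log h\rfloor},\qquad \beta_h=(1+1/P)^{2h-1}\le2.$$
For $h\ge2$, with $a=\lceil h/2\rceil$ and $b=\lfloor h/2\rfloor$, we have
$$I_h=2^aPI_b,\qquad(\beta_a+1/P)\,\beta_b\le\beta_h.\tag{1}$$

A *slot* is a link whose forward wires include a validity bit and a $k$-bit address. A *page* is a sequence of $P$ slots. A slot is *blank* if its validity bit is $0$. It holds a *packet* if that bit is $1$ and its address is defined. In either case it is *settled*. Each component below inspects a fixed run of address bits, which we call the *key* of a packet.

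**Definition 4.2 (Delivery).** Consider a sequence of settled entry slots. A sequence of exit slots *delivers* a key $u$ if the packets with key $u$ are connected, in order, to a subsequence of it, and every other slot before the end of that subsequence is blank. The delivery is *complete* if all the other slots are blank.

Several complete deliveries followed by one delivery concatenate to a delivery. We use this repeatedly.

**Definition 4.3 (Splitter).** A *splitter of height $h$* is a total component with $h$-bit keys, $I_h$ entry pages, and at most $2\beta_hI_h$ exit pages, numbered from $1$. Each entry slot has an additional output, its *report*. Whenever the first $t$ entry slots are settled, the following hold for those slots.

1. Their reports are defined. A blank reports $0$. A packet reports either $0$ or the number of an exit page, which it is said to *open*.
2. No page is opened twice, and at most $\beta_hI_h$ pages are opened.
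3. For each key $u$, the pages opened by packets with key $u$, taken in order of opening, deliver $u$. The delivery is complete if the $t$ slots are all the entry slots.

### 4.2. Splitting by one bit

**Lemma 4.4.** *There is a splitter of height $1$ and width $W$ with $O(W\log P)$ gates per entry slot.*

*Proof.* Take one compactor with $I_1P=2P^2$ links for each key $u\in\{0,1\}$. Copy the forward wires of each entry to both. In compactor $u$, replace the validity bit by its conjunction with "the key is $u$", and use the result as the mark. The key selects which compactor supplies the backward wires of the entry. The exits of the two compactors form $2I_1$ pages.

Settled slots have defined marks, so the packets with key $u$ occupy the first exits of compactor $u$ in order. Running counts of the marks, at $O(\log P)$ gates per slot, let a packet report its page exactly when it occupies the first slot of that page. At most $I_1+1\le\beta_1I_1$ pages are opened.

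If all entries are settled, the remaining exits are connected to unmarked entries and so are blank. Totality follows from that of the compactors. ∎

### 4.3. Distributors

A splitter may scatter the pages of one key among its exits. A *distributor* gathers them into longer runs, called *chunks*.

**Lemma 4.5 (Distributor).** *Suppose we have a splitter of height $a$ and width $W\ge k$. Let $I\ge I_a$ and $J$ be powers of two with $2^aJ\le I$ and $\log I=O(k)$. Put $n=IP$ and*
$$L=\lfloor\beta_aI/J\rfloor+2^a.$$
*From $I/I_a$ copies of the splitter and $O(nW\log n)$ further gates we can build a total component with $I$ entry pages and $L$ numbered chunks. Each chunk consists of $J$ exit pages and an $a$-bit output, its* label.

*If the first $t$ entry slots are settled, then there is an initial segment of chunks with defined labels such that, for each key $u$, the chunks labelled $u$ in that segment deliver $u$. If $t=n$, the segment contains every chunk and the deliveries are complete.*

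*Proof.* Give consecutive runs of $I_a$ entry pages to the splitters. They have at most $4I$ exit pages altogether, which we number consecutively by adding fixed offsets to nonzero reports. The chunks have $LJ\le3I$ pages. Join the former to the latter by an exchange with $4I$ entries and exits, each link being a whole page of width $PW$.

For each entry slot form a *notice*. It consists of the report and the key if the report is nonzero, and is $0$ otherwise. Pass the $n$ notices through a compactor, marking the nonzero ones. The first $\lfloor\beta_aI\rfloor+1$ exits of this compactor are the input list of a controller.

The controller remembers a current chunk for each key. On a notice with key $u$, it first checks whether $u$ has a current chunk with an unassigned page. If not, it takes the next unused chunk and labels it $u$. It then connects the reported page to the first unassigned page of the current chunk. On a zero notice it finishes the exchange, labels all unused chunks $0$, and halts.

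If packets with key $u$ open $m_u$ pages, then $\sum_um_u\le\beta_aI$. So the number of chunks taken is $\sum_u\lceil m_u/J\rceil\le L$.

Suppose the first $t$ slots are settled. Their notices are defined, so the controller receives the nonzero ones in order and connects every page that they open. All splitters before the one containing slot $t$ deliver completely. Hence the pages opened with key $u$, across all splitters, deliver $u$. These pages are connected in order to the first pages of the chunks labelled $u$, as required.

If $t=n$, the next word on the controller's list is a defined zero notice. The controller finishes, and all unassigned pages become blank.

For totality, suppose all forward inputs are defined. Then so are, in turn, the reports and forward outputs of the splitters, the list, all wires of the controller, and the forward outputs of the exchange. If the backward inputs are also defined, then the exchange, and after it each splitter, has all its inputs defined.

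The exchange has $O(IPW\log I)$ gates. The compactor has $O(n\log^2n)=O(nW\log n)$. The controller takes $O(I\log I)$ steps, so its size is $O(I\log^5I)=O(Ik^5)=O(n)$. ∎

The last estimate is the reason for paging: the controller now costs $O(1)$ gates per slot.

### 4.4. Splitting by many bits

A distributor costs $O(Wk)$ gates per slot at full scale, so we cannot afford one for each address bit. We halve the key instead, which makes most distributors small.

**Proposition 4.6.** *For $1\le h\le k$ and $W\ge k$ there is a splitter of height $h$ and width $W$ with $O(Wh\log k)$ gates per entry slot.*

*Proof.* Lemma 4.4 covers $h=1$. Let $h\ge2$, with $a$ and $b$ as in (1).

*Construction.* Apply Lemma 4.5 to the first $a$ bits of the key, with $I=I_h$ and $J=I_b$. Attach to each chunk a *lower* splitter of height $b$ for the remaining bits. The exit pages of the lower splitters, numbered consecutively, are the exit pages of the whole.

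Give the distributor $O(\log I_h)$ extra backward wires per slot, and use them to return the renumbered reports of the lower splitters. The report of an entry slot is the conjunction of these wires with its validity bit.

By (1), the number of entry pages of all the lower splitters is
$$LI_b\le\beta_aI_h+2^aI_b=(\beta_a+1/P)I_h.\tag{2}$$
They therefore have at most $2\beta_hI_h$ exit pages, and open at most $\beta_hI_h$ of them.

*Correctness.* Suppose the first $t$ slots are settled, and let $u$ be an $a$-bit key that occurs among their packets. The chunks labelled $u$ are settled as far as the last packet with that key. So every such packet lies in a settled initial segment of a lower splitter. Its lower report is defined and returns along its connection. Blanks report $0$, and no page is opened twice.

Now fix a $b$-bit key $v$. The packets with key $uv$ visit the chunks labelled $u$ in order. Those chunks that precede the one holding the last packet with key $u$ are entirely settled, so their splitters deliver $v$ completely. The splitter of that last chunk delivers $v$. The concatenation delivers $uv$. If all entry slots are settled, then all chunks are, and every delivery is complete.

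*Totality.* Defined forward inputs pass through the distributor and then through the lower splitters, and we have just seen that the reports are defined. If the backward inputs are also defined, then the lower splitters, and after them the distributor, have all their inputs defined.

*Size.* Put $n_j=I_jP$, so that
$$\log n_j\le j+(2+\log j)\log P.$$
Consider the binary recursion tree in which a node of height $j\ge2$ has children of heights $\lceil j/2\rceil$ and $\lfloor j/2\rfloor$. Along any branch the extra backward wires number $O(h+\log^2(2h)\log P)=O(k)$. Thus every slot in the construction has width $O(W)$.

Let $c$ be the number of gates per entry slot at a node of height $j$. Let $c'$ and $c''$ be the corresponding numbers at its children, of heights $j'$ and $j''$. Lemma 4.5 and (2) give
$$c\le c'+(\beta_{j'}+1/P)\,c''+O(W\log n_j).$$
By (1) this implies
$$\frac c{\beta_j}\le\frac{c'}{\beta_{j'}}+\frac{c''}{\beta_{j''}}+O(W\log n_j).$$
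At a leaf, $c=O(W\log n_1)$. Since $\beta_h\le2$, the cost at the root is $O(W)$ times the sum of $\log n_j$ over the tree.

Let $D=\lceil\log h\rceil$. At depth $i\le D$ there are at most $2^i$ nodes. Each has height at most $2^{D-i}$, and their heights add up to at most $h$. The sum is therefore at most
$$h(D+1)+\log P\sum_{i=0}^D2^i(2+D-i)=O(h\log k).\qquad∎$$

### 4.5. The memory

It remains to serve the requests within each chunk, and to pass the contents of its cells to the next chunk with the same label. Those contents form one very wide word, so Theorem 3.7 can move them.

**Theorem 4.7.** *For $k\ge2$, $w\ge k$ and $T\ge2^k$ there is a $(T,k,w)$-memory of size $O(Twk\log k)$.*

*Proof.* Put $S=2^k$. By Lemma 2.7 we may take $T=4S$, and Lemma 3.3 handles bounded $k$. For large $k$ let
$$g=(2+\lfloor\log k\rfloor)\log P=O(\log^2k),\qquad B=2^g,\qquad\ell=k-g\ge1.$$
The first $\ell$ bits of an address select a *bank* of $B$ cells. Note that $I_\ell P\le2^\ell B=S$.

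*Construction.* Access $t$ is an entry slot with validity $1$ and address $a_t$, which carries $x_t$ forwards and $y_t$ backwards. Apply Lemma 4.5 to a splitter of height $\ell$, with the bank number as key, $I=4S/P$ and $J=B/P$. This gives $L$ chunks of $B$ slots each, where $2^\ell\le L\le9\cdot2^\ell$.

Attach to each chunk a *local* $(3B,g+1,w)$-memory from Lemma 3.3, used as follows.

- Its first $B$ accesses write an *initial bank* to the addresses $1v$, for $v\in\{0,1\}^g$.
- Its next $B$ accesses serve the slots of the chunk. A packet whose last $g$ address bits are $v$ uses address $1v$, and a blank uses address $0^{g+1}$.
- Its last $B$ accesses read the addresses $1v$, giving a *final bank*.

Lastly, take an $(L,\ell,Bw)$-memory from Theorem 3.7. Its $i$-th access has the label of chunk $i$ as its address, reads the initial bank of that chunk, and writes its final bank.

*Correctness.* Suppose $a_1,\dots,a_t$ are defined, and let $u$ be the bank of $a_t$. Let $C_1,\dots,C_q$ be the chunks labelled $u$, up to the one that receives packet $t$. By Lemma 4.5, all labels up to that of $C_q$ are defined. So the initial bank of $C_1$ is $0$, and that of $C_{i+1}$ equals the final bank of $C_i$.

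These chunks contain the accesses to bank $u$ in order, separated only by blanks, as far as packet $t$. Thus all local addresses are defined in $C_1,\dots,C_{q-1}$, and in $C_q$ as far as packet $t$. By induction on $i$, each cell of the initial bank of $C_i$ equals the last word written to that cell in $C_1,\dots,C_{i-1}$, or $0$ if there is none. The local memory of $C_q$ therefore returns the required word, which reaches $y_t$ along the connection of packet $t$.

*Totality.* If all inputs are defined, so are all labels and all forward wires of the chunks. By induction on the chunk number, all initial and final banks are defined. Every local memory, the wide memory, and then the distributor have all their inputs defined.

*Size.* The distributor has $O(Swk\log k)$ gates by Proposition 4.6. The local memories have $O(LBwg^3)=O(Sw\log^6k)$. The wide memory has $O(L\ell(Bw+\ell^4))=O(Swk)$, because $B\ge k^5$. ∎

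## 5. Optimality

**Definition 5.1 (Conservative memory).** A memory is *conservative* if the following holds for every fixed Boolean sequence of addresses. Whenever $y_t$ must equal $x_s$, each bit of $x_s$ is joined to the corresponding bit of $y_t$ by a directed path whose gates all carry the value of that bit, for every Boolean choice of the data.

Our memories are conservative, since data pass only through multiplexers whose settings are determined by the addresses. The following is the shifting argument of Pippenger and Valiant [PV76], which is unaffected by cycles.

**Theorem 5.2.** *For $k\ge2$ and $T\ge2^{k+1}$, every conservative $(T,k,w)$-memory has size $\Omega(Twk)$.*

*Proof.* Put $S=2^k$ and choose $\delta<S$ uniformly. Divide the accesses into $\lfloor T/2S\rfloor$ periods of length $2S$, giving any remaining accesses address $0$. In each period, access $0,\dots,S-1$ and then $\delta,\dots,\delta+S-1$ modulo $S$.

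Fix an output bit in the second half of a period. Different values of $\delta$ require it to copy different input bits. Fewer than $2^{k-1}$ vertices can reach it in at most $k-2$ edges. So with probability at least $1/2$ its path contains at least $k-1$ gates.

For some $\delta$, the paths of all these output bits therefore contain at least $\lfloor T/2S\rfloor Sw(k-1)/2$ gates in total. They are disjoint, because they carry different input bits. ∎

**Corollary 5.3.** *Let $k\ge2$ and $T\ge2^{k+1}$. The least size of a conservative $(T,k,w)$-memory is $\Theta(Twk)$ when $w\ge k^4$. It lies between $\Omega(Twk)$ and $O(Twk\log k)$ whenever $w\ge k$.*

## 6. Applications

### 6.1. Random access machines

We assume that the input and the output of a machine each occupy at most $T$ initial cells of its memory, and that the other cells start at $0$.

**Corollary 6.1.** *Suppose a word RAM with $\Theta(\log T)$-bit words computes $f$ in $T$ steps using the first $O(T)$ cells. Then $f$ is computed by a cyclic circuit of size $O(T\log^2T\log\log T)$.*

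*Proof.* Take a memory from Theorem 4.7 with $2^k=\Theta(T)$, $\Theta(T)$ accesses and $w=\Theta(\log T)$, widening the words if necessary. Its first accesses write the input and its last accesses read the output. Attach a chain of $T$ step circuits to the accesses in between, as in Lemma 3.5.

Suppose the registers of a step, and all earlier addresses and written words, are defined and correct. Then so is its address, hence the word it reads, and hence the word it writes and the next registers. By induction the circuit follows the machine. All inputs of all parts are then defined, so every wire is. The step circuits contribute $O(T\log^2T)$ gates. ∎

### 6.2. Sparse address spaces

Andersson and Thorup [AT07] give a deterministic linear-space dictionary for $n$ word-sized keys below $U$. Searches and updates take worst-case time $O(\log\log n\cdot\log\log U/\log\log\log U)$.

**Corollary 6.2.** *Without the restriction on the cells used, Corollary 6.1 holds with size $O(T\log^2T(\log\log T)^3)$.*

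*Proof.* Store the written cells in this dictionary, with $n=O(T)$ and $U=T^{O(1)}$. The new machine takes $T'=O(T(\log\log T)^2)$ steps and uses the first $O(T')$ cells. Apply Corollary 6.1. ∎

**Remark 6.3.** Both corollaries also hold for the tri-state circuits of [HKO23]. These have XOR gates, joins, and buffers that pass their data when enabled. NOT is XOR with $1$. The gate $x\wedge y$ is the join of three buffers: $y$ enabled by $x$, $0$ enabled by $\neg x$, and $0$ enabled by $\neg y$. These never conflict, and they reproduce Definition 2.2.

## 7. Conclusion

With feedback, one step of a RAM costs $\log^2T$ gates up to factors of $\log\log T$, and no conservative memory can lower the exponent. This nearly matches the $O(T\log^2T)$ gates that suffice to *check* a computation when the settings of a routing network are guessed nondeterministically, as in [BCGT13].

Cycles have long been known to save gates [Riv77, RB12], and their three-valued analysis goes back to Malik [Mal94]; see also [MSB12]. Our method of specifying components on partial inputs and then closing arbitrary loops around them resembles the compositional semantics of [GKS26].

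The closest results are [HKO23] and [Hea23], to which the compactors, routers and pointer-based memory of Section 3 are due in substance. The use of small buckets to make online switching cheaper appears, for randomised accesses, in the garbled RAM of Park, Lin and Shi [PLS23]. That construction is also within powers of $\log\log T$ of optimal for wide words. Nonblocking networks of optimal size originate with Bassalygo and Pinsker [BP73], and our rule for dead vertices is adapted from [ALM96]. Paying for expensive control out of wide payloads is familiar from sorting circuits [ALS21], and halving the key resembles cache-oblivious distribution sorting [FLPR99]. The new ingredient is the recursive splitter of Section 4, which routes unfinished pages and tolerates every access pattern without randomness.

Some properties of the earlier constructions are not retained. Heath's circuits preserve parallel running time up to polylogarithmic factors, whereas our controllers are sequential. The randomised circuits of [HKO23, PLS23] hide their access patterns, whereas ours do not, so we claim no improvement for garbled RAM. It remains open whether either property can be had at the present size, and whether the factor $\log k$ in Theorem 4.7 can be removed.
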